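# A short proof of tame class field theory for arithmetic schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Schmidt's isomorphism between the relative Chow group of zero-cycles and the abelian tame fundamental group of an arithmetic scheme by constructing the inverse of the reciprocity map. Classical class field theory defines this inverse at every algebraic point. These pointwise maps glue as soon as they all vanish on one Frobenius class, and a generalized Jacobian exhibits such a class. The same argument gives the finiteness of both groups.

## 1. Introduction

Let $X$ be a regular connected scheme, proper and flat over $\mathbb Z$. Let $D$ be a divisor on $X$, identified with its support, with irreducible components $D_1,\dots,D_r$. Put
$$U=X-D,\qquad A=\mathrm{CH}_0(X,D),\qquad \Pi=\tilde\pi_1^t(X,D)^{ab}.$$
The group $A$ is a quotient of the group $Z_0(U)$ of zero-cycles. Its definition by relative $K$-theory is recalled in §7.

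The group $\Pi$ classifies the finite abelian étale covers of $U$ that are tame along $D$ and in which all real points split. *Tame* means that the inertia group at each point of residue characteristic $p$ has order prime to $p$. So a character of $\pi_1(U)$ of $\ell$-power order is tame exactly when it is unramified at all points of $X$ of residue characteristic $\ell$.

**Theorem.** *Assume that*

$(\mu)$ *for each vertical $D_i$, the roots of unity in $k(D_i)$ are regular functions on $D_i$.*

*Then $x\mapsto \mathrm{Frob}_x$ induces an isomorphism of finite abelian groups $\mathrm{rec}\colon A\to\Pi$.*

Normal components satisfy $(\mu)$. The Theorem therefore contains Schmidt's main theorem [S1, Theorem 1] and its sharper form [S1, Theorem 6.5]. Both of these also assume that $X_{\mathbb Q}$ is projective, which we do not need.

### Previous proofs

Schmidt's proof rests on the class field theory of Bloch, Kato and Saito [Bl, KaS, Sa].

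Wiesend [W1, W2] found a more elementary theory, built from points and curves. It was completed by Kerz and Schmidt [KS1] and is surveyed in [Sz]. The simplest version I know is that of Kerz [Ke]. To obtain the Theorem from it, one passes from Wiesend's topological class group to singular homology [S2]. One also needs the existence of $\mathrm{rec}$ on $A$, proved in [S1]. Drinfeld [Dr] gave a streamlined form of Wiesend's method for $\ell$-adic sheaves on schemes over $\mathbb Z[1/\ell]$.

### What is new

The contribution is the proof. Its main step (§§3–4) constructs the required covers and proves finiteness at the same time. It needs no topological class group and no induction on $\dim X$. The table compares the inputs.

| Step | Route through [Ke] | This paper |
|---|---|---|
| Existence and finiteness | Katz–Lang finiteness, elementary fibrations, étale base change, existence theorem for function fields | One family of generalized Jacobians |
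| Comparing points | Higher-dimensional Chebotarev, Bertini over finite fields, resolution of singularities | Hilbert irreducibility with two congruences |
| Detecting ramification | Class field theory of henselian local rings, or resolution of surfaces [KS2] | Kummer theory, and extensions of discrete valuation rings of prime degree |
| Reciprocity on $A$ | Absolute cohomological purity and local duality [S1] | The tame Hilbert symbol |

No result of [S1] or of higher-dimensional class field theory is used, but several ideas are borrowed.

- Comparing closed points along a curve that stays irreducible in a cover goes back to Bloch and Wiesend. Lemma 4 is a variant of the gluing arguments of Wiesend, Kerz and Drinfeld.
- Bounding torsion in a Jacobian by its reductions is the idea of Katz and Lang [KL]. Wiesend's finiteness proof combines their theorem with a density argument.
- Detecting ramification on curves is due to Saito, Wiesend and Kerz–Schmidt [KS2]. The vertical case in §5 is close to Drinfeld's treatment.

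### Classical results used

Write $\Gamma_F$ for the absolute Galois group of a field $F$.

**Class field theory** [AT; Se1, Ch. XIV]. Let $F$ be a number field and $\mathfrak m$ a product of distinct finite places. The ray class group modulo $\mathfrak m$ is finite. Via $v\mapsto\mathrm{Frob}_v$, it is the Galois group of an extension that is unramified outside $\mathfrak m$, tame at $\mathfrak m$, and split at the real places.

For any global field $F$, the local Artin symbols $(f,F_v)$ of $f\in F^\times$ have product $1$. Define the tame symbol by
$$\partial_v(a,f)=(-1)^{v(a)v(f)}a^{v(f)}f^{-v(a)}\in k(v)^\times .$$
If $e$ divides $|k(v)|-1$, then $(f,F_v)$ multiplies $a^{1/e}$ by the $e$-th root of unity lifting $\partial_v(a,f)^{(|k(v)|-1)/e}$.

**Chebotarev's theorem.** For a number field $F$, each conjugacy class in a finite quotient of $\Gamma_F$ is the Frobenius class of infinitely many places $v$ with $F_v=\mathbb Q_p$.

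**Hilbert's irreducibility theorem** [La, Ch. 9]. An irreducible polynomial in $\mathbb Q(t_1,\dots,t_n)[y]$ stays irreducible for a Zariski dense set of $t\in\mathbb Z^n$.

**Zariski–Nagata purity** [SGA1, X.3.1]. The normalization of a regular integral scheme in a finite separable extension of its function field has a branch locus that is empty or of pure codimension one.

**Generalized Jacobians** [BLR, Chs. 8–9; Se2, Ch. V]. Let $\bar Y\to B$ be a smooth projective family of geometrically connected curves with a section. Let $Z\subset \bar Y$ be closed, and finite étale surjective over $B$. The line bundles of fibre degree $0$ with a trivialization along $Z$ are represented by a group scheme $J/B$. It is an extension of an abelian scheme by a torus, so multiplication by $m$ on $J$ is finite étale over $B[1/m]$. For a field $\kappa$ and $b\in B(\kappa)$, the group $J_b(\kappa)$ consists of the degree $0$ divisors on $\bar Y_b-Z_b$, modulo divisors of functions equal to $1$ on $Z_b$.

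**The inverse function theorem.** Let $E$ be a local field of characteristic $0$, and let $T$ be a smooth variety over a number field contained in $E$. We use two consequences.

- **(L1)** Every nonempty open subset of $T(E)$ contains a point that is algebraic over $\mathbb Q$ and lies in a prescribed dense Zariski open subset.
- **(L2)** The pullback of a torsor under a finite group along $Q\in T(E)$ is locally constant in $Q$, up to isomorphism.

Algebraic $K$-theory appears only in §7, where we unwind the definition of $A$.

## 2. The inverse map at an algebraic point

For a finite field $\kappa$ and $x\in U(\kappa)$ with image $x_0$, let $[x]\in A$ be the class of $[\kappa:k(x_0)]\,x_0$. If $F$ is a global field and $P\in U(F)$, then $P$ has a reduction $P(v)\in X(k(v))$ at each finite place $v$, because $X$ is proper.

A *curve* is an integral closed one-dimensional subscheme $C\subset X$ not contained in $D$. We write $(C,v)\to y$ if the place $v$ of $k(C)$ has centre $y$. For $f\in k(C)^\times$, let $\mathrm{div}_Uf$ be the part of its divisor that lies in $U$.

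We need only the following two properties of $A$. They are checked in §7.

**Lemma 1.**

**(R1)** *Let $F$ be a global field and $P\in U(F)$. If $f\in F^\times$ is congruent to $1$ at all $v$ with $P(v)\in D$, then $\sum_{P(v)\in U}v(f)[P(v)]=0$ in $A$.*

**(R2)** *Every zero-cycle that vanishes in $A$ is a finite sum $\sum_C\mathrm{div}_Uf_C$ with the following property. For each $i$ and each closed point $y\in D_i$, with $\pi_i$ a local equation of $D_i$ at $y$,*
$$\sum_{(C,v)\to y}[k(v):k(y)]\,v(f_C)=0,\qquad \prod_{(C,v)\to y}N_{k(v)/k(y)}\,\partial_v(\pi_i,f_C)=1.$$

An *algebraic point* of a scheme $T$ is a point $P\in T(F)$ with $F$ a number field. For connected $T$ it induces $P_*\colon\Gamma_F\to\pi_1(T)$, up to conjugacy.

Let $P$ be an algebraic point of $U$, and let $\mathfrak m$ be the product of the places $v$ with $P(v)\in D$. By (R1), the map $v\mapsto[P(v)]$ factors through the ray class group modulo $\mathfrak m$. Class field theory gives a continuous homomorphism with finite image
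$$\alpha_P\colon\Gamma_F\to A,\qquad \alpha_P(\mathrm{Frob}_v)=[P(v)]\quad\text{whenever }P(v)\in U.\tag{1}$$
It is unramified at these places, tame at all finite places, and trivial at the real places. By (1) and Chebotarev, enlarging $F$ replaces $\alpha_P$ by its restriction.

We will show that all the $\alpha_P$ come from one homomorphism $\Pi\to A$. The next lemma supplies enough algebraic points.

**Lemma 2.** *Let $S$ be a domain of characteristic $0$, finitely generated over $\mathbb Z$. Let $\mathfrak n$ be a maximal ideal with $S_{\mathfrak n}$ regular, and let $0\ne h\in S$. Suppose that $S=S_0[\theta]$, with $\theta$ integral over the subring $S_0$. Then $S_{\mathfrak n}$ has a prime ideal $\mathfrak r\not\ni h$, generated by elements of $S_0$, such that $S_{\mathfrak n}/\mathfrak r$ is the valuation ring of a finite place of a number field.*

*Proof.* Put $\mathfrak n_0=\mathfrak n\cap S_0$, $d=\dim S_{\mathfrak n}$ and $p=\operatorname{char}S/\mathfrak n$. The ring $S/\mathfrak n_0S$ is a proper quotient of $(S_0/\mathfrak n_0)[t]$, so it is an artinian principal ideal ring. Hence $\mathfrak n_0$ contains a system of parameters $f_1,\dots,f_{d-1},u$ of $S_{\mathfrak n}$ in which $f_1,\dots,f_{d-1}$ are linearly independent modulo $\mathfrak n^2$.

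If $d>1$, the elements $f_1+u^j$ with $j\ge2$ generate primes of height one. These primes are distinct, since a prime containing two of the elements contains both $u$ and $f_1$. So one of them does not contain $ph$. Divide by it, and repeat with $f_2,\dots,f_{d-1}$.

The result is a discrete valuation ring in which $ph\ne0$. It is the localization of a finitely generated $\mathbb Z$-algebra at a maximal ideal, so its fraction field is a number field. ∎

Taking $S_0=S$ to be an affine ring of $U$ gives the following.

> **(2)** For each closed point $x\in U$ and each dense open $T\subset U_{\mathbb Q}$, there are an algebraic point $P$ of $T$ and a place $v$ with $k(v)=k(x)$ and $P(v)=x$.

In particular $[x]=\alpha_P(\mathrm{Frob}_v)$ has finite order. So $A$ is the direct sum of its $\ell$-primary parts $A_\ell$.

## 3. One Frobenius class suffices for gluing

Let $T$ be a smooth connected $\mathbb Q$-variety, and let $V\to T$ be a connected finite étale Galois cover with group $G$. Call an algebraic point $P\in T(F)$ *full* if $P_*\colon\Gamma_F\to G$ is surjective.

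**Lemma 3.** *Let nonempty open sets $\Omega_p\subset T(\mathbb Q_p)$ be given for finitely many primes $p$. Then there are a full point $P\in T(F)$ and embeddings $F\to\mathbb Q_p$ taking $P$ into $\Omega_p$.*

*Proof.* By (L1) we may shrink $T$ until it is finite étale over an open subset of $\mathbb A^n_{\mathbb Q}$. The images of the $\Omega_p$ in $\mathbb Q_p^n$ are open. So they all contain one set $t_0+N\mathbb Z^n$, with $t_0\in\mathbb Q^n$ and $N\geq1$. By Hilbert's theorem this set contains a $t$ whose fibre $V_t$ is the spectrum of a field. Take for $P$ the fibre $T_t$. ∎

**Lemma 4.** *Let $\varphi\colon T\to U$ be a morphism and $\lambda\colon A\to M$ a homomorphism of abelian groups. For each algebraic point $P$ of $T$, put $a_P=\lambda\circ\alpha_{\varphi P}$. Suppose there is a $g\in G$ such that, for all $P$,*
$$a_P(\sigma)=0\quad\text{whenever $P_*(\sigma)$ is conjugate to $g$.}$$
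*Then there is a homomorphism $a\colon G\to M$ with $a_P=a\circ P_*$ for all $P$.*

*Proof.* If $P$ is full, then $a_P$ vanishes on a coset of $\ker P_*$, and hence on $\ker P_*$. So $a_P=\bar a_P\circ P_*$ for a homomorphism $\bar a_P\colon G\to M$.

For any $P\in T(F)$, call a place $v$ *good* if $F_v=\mathbb Q_p$, the map $P_*$ is unramified at $v$, and $x=(\varphi P)(v)$ lies in $U(\mathbb F_p)$. The *type* of $v$ is the pair $(x,h)$, where $h$ is the conjugacy class of $P_*(\mathrm{Frob}_v)$. By (1), $a_P(\mathrm{Frob}_v)=\lambda[x]$. Reduction modulo $p$ is locally constant on $T(\mathbb Q_p)$. Together with (L2), this shows that every algebraic point close enough to $P$ in $T(\mathbb Q_p)$ has a good place of the same type.

Fix a full point $P$ and put $a=\bar a_P$. Let $P'$ be any algebraic point, with a good place of type $(x',h)$ above a prime $p'$. By Chebotarev, $P$ has a good place of type $(x,h)$, with the same $h$, above a prime $p\neq p'$. Lemma 3 gives a full point $P''$ with good places of both types. Therefore
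$$\lambda[x']=\bar a_{P''}(h)=\lambda[x]=a(h).$$
So $a_{P'}$ and $a\circ P'_*$ agree on the Frobenius elements of all good places. By Chebotarev they are equal. ∎

## 4. A Jacobian provides the Frobenius class

**Proposition 5.** *There are a dense open $T\subset U_{\mathbb Q}$ and a continuous homomorphism $\alpha\colon\pi_1(T)\to A$ with finite image such that $\alpha_P=\alpha\circ P_*$ for all algebraic points $P$ of $T$.*

*Proof.* It suffices to find an integral $\mathbb Q$-variety $W$ and a dominant generically finite morphism $\psi\colon W\to U_{\mathbb Q}$ such that $\alpha_{\psi P}=0$ for all algebraic points $P$ of $W$. Indeed, $\psi$ is then finite étale over some dense open $T$. Let $V\to T$ be its Galois closure, with group $G$. A point $P\in T(F)$ lifts to $W$ over the fixed field of $\ker(\Gamma_F\to G)$, so $\alpha_P$ vanishes on that kernel. Now apply Lemma 4 with $g=1$.

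Choose an algebraic point $P_0\in U(k)$, and enlarge $k$ so that $\alpha_{P_0}=0$. Let $n=\dim U_{\mathbb Q}$. If $n=0$, take $W=\operatorname{Spec}k$. From now on assume $n\ge1$.

*Step 1: a family of curves through $P_0$.* Let $K$ be the function field of the component of $U_k$ containing $P_0$. Let $t_1,\dots,t_n$ be regular parameters at $P_0$, and put $K_0=k(t_2/t_1,\dots,t_n/t_1)$. The order of vanishing at $P_0$ is a discrete valuation of $K$ that is trivial on $K_0$ and has residue field $K_0$.

So $K$ is the function field of a smooth projective curve over $K_0$ with a rational point $s$. In particular, this curve is geometrically connected. Its rational map to $U$ is defined at $s$ and sends $s$ to $P_0$.

Spread this out over an integral scheme $B$, smooth of finite type over $\mathbb Z$, with function field $K_0$. We obtain:

- a smooth projective family $\bar Y\to B$ of geometrically connected curves;
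- a closed subscheme $Z\subset\bar Y$, finite étale surjective over $B$, with complement $Y$;
- a dominant generically finite morphism $\varphi\colon Y\to U$;
- a section $s\colon B\to Y$ such that $\varphi s$ factors through an extension $\operatorname{Spec}\mathcal O_k[1/N]\to U$ of $P_0$.

Let $J/B$ be the generalized Jacobian of $(\bar Y,Z)$. Let $\delta\colon Y\to J$ send a point $c$ above $b$ to the class of $(c)-(s(b))$.

Let $\kappa$ be a finite field and $b\in B(\kappa)$. By (R1) for the function field of $Y_b$, pushing forward divisors along $\varphi$ gives a homomorphism $J_b(\kappa)\to A$. We have $[\varphi s(b)]=0$, since it is a multiple of some $[P_0(v)]=\alpha_{P_0}(\mathrm{Frob}_v)$. So this homomorphism sends $\delta(c)$ to $[\varphi(c)]$. Hence:

> **(3)** For $c\in Y_b(\kappa)$, the order of $[\varphi(c)]$ divides the order of $\delta(c)\in J_b(\kappa)$.

*Step 2: the $\ell$-primary part glues.* Fix a prime $\ell$ and a closed point $b_0\in B$ whose residue field $\kappa_0$ has characteristic different from $\ell$. Let $m$ be the $\ell$-part of $|J_{b_0}(\kappa_0)|$. Over $Y[1/\ell]$, consider the finite étale covers
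$$V_1=J[\ell m]\times_BY,\qquad V_2=\{(c,z)\in Y\times_BJ:\ mz=\delta(c)\}.$$
Let $G_\ell$ be the monodromy group of $V_1\sqcup V_2$. It is a quotient of $\pi_1(Y_{\mathbb Q})$, because $Y$ is normal. Let $g\in G_\ell$ be the Frobenius of $s(b_0)$. Above $s(b_0)$, the cover $V_1$ has exactly $m$ rational points, and $V_2$ has the rational point $z=0$.

Suppose that $c\in Y[1/\ell](\kappa)$ lies above $b$ and has Frobenius conjugate to $g$. The rational points of a fibre are the fixed points of Frobenius, so
$$|J_b(\kappa)[\ell m]|=m,\qquad \delta(c)\in mJ_b(\kappa).$$
The first condition forces the Sylow $\ell$-subgroup of $J_b(\kappa)$ to have order $m$, since a larger one would contain a subgroup of order $\ell m$. The second condition then shows that $\delta(c)$ has order prime to $\ell$. By (3), the $\ell$-component of $[\varphi(c)]$ is zero.

By (1) and Chebotarev, this is the hypothesis of Lemma 4 for $Y_{\mathbb Q}$ and the projection $\lambda_\ell\colon A\to A_\ell$. We obtain $a_\ell\colon G_\ell\to A_\ell$ with
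$$\lambda_\ell\circ\alpha_{\varphi P}=a_\ell\circ P_*$$
for all algebraic points $P$ of $Y$.

*Step 3: almost all $a_\ell$ vanish.* We can use the same $b_0$ for all primes $\ell$ but one. Then $m=1$ for almost all $\ell$. For these $\ell$ we have $V_2=Y$, so $G_\ell$ is the monodromy group of $J[\ell]$ over $B_{\mathbb Q}$.

Lemma 3 gives a point $b$ of $B_{\mathbb Q}$ that is full for this group. Then $s(b)$ is full as well. Since $\varphi s(b)$ is a base change of $P_0$, we have $\alpha_{\varphi s(b)}=0$. Thus $a_\ell=0$.

The sum $\sum_\ell a_\ell\colon\pi_1(Y_{\mathbb Q})\to A$ therefore has open kernel. Take for $W$ the corresponding cover of $Y_{\mathbb Q}$. ∎

## 5. Ramification

**Proposition 6.** *The homomorphism $\alpha$ factors through $\Pi$.*

*Proof.* Compose $\alpha$ with a character of its image whose order $N$ is a power of a prime $\ell$. It suffices to show that each resulting character $\chi$ factors through $\Pi$. Let $V\to T$ be the cyclic cover defined by $\chi$, and let $X'$ be the normalization of $X$ in $V$. A tame character of $\ell$-power order is unramified above $\ell$, so the properties of $\alpha_P$ give:

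> **(4)** For every algebraic point $P$ of $T$, the cover $P^*V$ is unramified at $v$ if $P(v)\in U$ or $v\mid\ell$.

Let $\Delta\subset X$ be a prime divisor along which $X'$ ramifies.

*Claim 1: $\Delta$ is vertical.* Suppose not, and let $k=\mathbb Q(\mu_N)$. On a component of $X_k$, the cover is generically given by the $N$-th root of a rational function $f$. Let $\Delta'$ be a prime divisor of this component above $\Delta$. The order $a$ of $f$ along $\Delta'$ is not divisible by $N$. Near a general closed point $\rho$ of $\Delta'$ we have $f=uz^a$, where $u$ is a unit and $z$ is one of a system of regular parameters at $\rho$.

Let $(E,v)$ be an $\ell$-adic completion of $k(\rho)$. For every large $j$, the $E$-points $Q$ near $\rho$ with
$$v(u(Q))=v(u(\rho)),\qquad v(z(Q))=j$$
form a nonempty open set. For one of any two consecutive values of $j$, the number $v(f(Q))$ is not divisible by $N$. Then $E(f(Q)^{1/N})/E$ is ramified. By (L1) we can take $Q$ algebraic, above $T$, and in the open set where the cover is given by $f^{1/N}$. This contradicts (4).

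*Claim 2: $\Delta$ lies in $D$ and has characteristic different from $\ell$.* Suppose not. Choose an affine open subset of $X$ that meets $\Delta$, and take it inside $U$ if $\Delta\not\subset D$. Let $\operatorname{Spec}S$ be its preimage in $X'$, and let $\mathfrak p\subset S$ be a prime above the generic point of $\Delta$. Let $H$ be the subgroup of order $\ell$ of the inertia group of $\mathfrak p$. Put $S_0=S^H$ and $\mathfrak q=\mathfrak p\cap S_0$.

The prime $\mathfrak p$ is the only one above $\mathfrak q$. So $S_{\mathfrak p}$ is a finite extension of the discrete valuation ring $(S_0)_{\mathfrak q}$, of prime degree $\ell$. Either the ramification index or the residue degree equals $\ell$. By Nakayama's lemma the extension is generated by one element $\theta$: a uniformizer in the first case, and a lift of a generator of the residue extension in the second. After inverting an element of $S_0-\mathfrak q$, we may assume that $S=S_0[\theta]$ and that $S$ is regular.

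Choose a maximal ideal $\mathfrak n\supset\mathfrak p$. Lemma 2 gives a prime $\mathfrak r$, and by the choice of $h$ we may arrange that $\mathfrak r$ is a point of $V$. Let $L$ be its residue field, and let $P\in T(F)$ be its image, with $F$ the residue field of that image.

The group $H$ stabilizes $\mathfrak n$. It also stabilizes $\mathfrak r$, which is generated by invariants. Since $V\to T$ is étale, $H$ embeds in $\mathrm{Gal}(L/F)$. It preserves the valuation ring $S_{\mathfrak n}/\mathfrak r$ of $L$ and acts trivially on the residue field $S/\mathfrak n$. So $L/F$ is ramified at a place $v$ whose centre is the image of $\mathfrak n$. This place has $P(v)\in U$ or $v\mid\ell$, contradicting (4).

By the two claims and purity, $X'$ is étale over $U$ and over all points of residue characteristic $\ell$. So $\chi$ is a tame character of $\pi_1(U)$. It is trivial at the real algebraic points of $T$, because each $\alpha_P$ is trivial at the real places. By (L1) and (L2), it is trivial at all points of $U(\mathbb R)$. ∎

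## 6. Reciprocity and the end of the proof

The next proposition is the only place where $(\mu)$ and (R2) are used.

**Proposition 7.** *The map $x\mapsto\mathrm{Frob}_x$ induces a homomorphism $\mathrm{rec}\colon A\to\Pi$.*

*Proof.* Let $(f_C)$ be a family as in (R2), and let $\chi\colon\Pi\to\mathbb Q/\mathbb Z$ be a character of $\ell$-power order. Write $\chi_v(f_C)$ for the value of $\chi$ on the local Artin symbol $(f_C,k(C)_v)$.

The archimedean values are zero. The values at places centred in $U$ add up to the value of $\chi$ on the Frobenius of $\sum_C\mathrm{div}_Uf_C$. By Artin reciprocity, it therefore suffices to prove, for each closed point $y\in D$, that
$$\sum_{(C,v)\to y}\chi_v(f_C)=0.\tag{5}$$

The branch locus of $\chi$ is proper over $\mathbb Z$ and has no point of characteristic $\ell$. So its components are vertical, of characteristic different from $\ell$. Let $I$ be the set of $i$ such that $y\in D_i$ and $\chi$ ramifies along $D_i$. For $i\in I$, let $e_i$ be the ramification index.

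The inertia group at $D_i$ acts on $\pi_i^{1/e_i}$ through a surjection onto $\mu_{e_i}$. On this inertia group, $\chi$ is that surjection followed by an injection $\theta_i\colon\mu_{e_i}\to\mathbb Q/\mathbb Z$. The surjection is equivariant for conjugation by the decomposition group, while $\chi$ is invariant. Hence $\mu_{e_i}\subset k(D_i)$. By $(\mu)$, these roots of unity are functions on $D_i$. Evaluation at $y$ identifies them with $\mu_{e_i}(k(y))$.

Let $R$ be the henselization of $\mathcal O_{X,y}$, so that $\mu_{e_i}(R)=\mu_{e_i}(k(y))$. Let $\psi_i$ be the $\mu_{e_i}$-valued Kummer character of $\pi_i$ on $\operatorname{Spec}R\times_XU$, and put
$$\chi_0=\chi-\sum_{i\in I}\theta_i\circ\psi_i .$$
Let $\mathfrak p$ be a height one prime of $R$ above $D_i$, with $i\in I$. It has the same inertia group as $D_i$. The two copies of $\mu_{e_i}$, coming from $D_i$ and from $R$, agree in $R/\mathfrak p$ because they agree in $k(y)$. So $\chi_0$ is unramified at $\mathfrak p$. At every other height one prime, all terms are unramified. By purity, $\chi_0$ is a character of $\pi_1(\operatorname{Spec}R)=\Gamma_{k(y)}$.

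If $(C,v)\to y$, then $R$ maps to the valuation ring of $k(C)_v$. Put $q=|k(y)|$. The formula for the tame Hilbert symbol gives
$$\chi_v(f_C)=[k(v):k(y)]\,v(f_C)\,\chi_0(\mathrm{Frob}_y)+\sum_{i\in I}\theta_i\Big(\big(N_{k(v)/k(y)}\partial_v(\pi_i,f_C)\big)^{(q-1)/e_i}\Big).$$
Summing over $(C,v)\to y$ and applying (R2) proves (5). ∎

**Proof of the Theorem.** Let $x\in U$ be a closed point, and choose $P$ and $v$ as in (2). Then
$$\alpha(\mathrm{Frob}_x)=\alpha(P_*\mathrm{Frob}_v)=\alpha_P(\mathrm{Frob}_v)=[x].$$
So $\alpha\circ\mathrm{rec}=\mathrm{id}_A$. Hence $\mathrm{rec}$ is injective, and $A$ is finite because $\alpha$ has finite image.

Let $G$ be a finite quotient of $\Pi$, and let $P$ be a point of $U_{\mathbb Q}$ that is full for $G$. By Chebotarev, every element of $G$ is the image of some $P_*\mathrm{Frob}_v=\mathrm{rec}[P(v)]$. So the image of $\mathrm{rec}$ is dense. Being finite, it is all of $\Pi$. ∎

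## 7. The definition of $A$ and the proof of Lemma 1

Let $d=\dim X$. By definition [S1, Definition 1.1], $A$ is the term $E_2^{d,-d}$ of the coniveau spectral sequence for the $G$-theory of $X$ relative to $\bigsqcup D_i$. We write this out.

Consider the exact category of coherent sheaves on $X-\Sigma$ that have support of dimension at most $1$ and no torsion along $D$. Let $\mathcal M$ be the direct limit of these categories over the finite sets $\Sigma$ of closed points of $U$. Generic stalks give a map
$$K_1(\mathcal M)\to\bigoplus_Ck(C)^\times,\qquad \xi\mapsto(f_C).$$
Restriction to $D_i$ is an exact functor from $\mathcal M$ to sheaves of finite length. It gives maps $\mathrm{res}_{i,y}\colon K_1(\mathcal M)\to k(y)^\times$ for the closed points $y\in D_i$.

The term $E_1^{d,-d}$ is $Z_0(U)$. The term $E_1^{d-1,-d}$ is the relative $K_1$ of restriction to $\bigsqcup D_i$, so its image in $K_1(\mathcal M)$ is the common kernel of the $\mathrm{res}_{i,y}$. By naturality, the differential is computed in Quillen's spectral sequence for $U$, where it is the divisor map. Thus
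$$A=Z_0(U)\Big/\Big\{\sum_C\mathrm{div}_Uf_C\ :\ \xi\in K_1(\mathcal M),\ \mathrm{res}_{i,y}\,\xi=1\text{ for all }i,y\Big\}.$$

*Proof of (R1).* Extend $P$ to a morphism $\nu$ from the regular proper model of $F$ to $X$. If $\nu$ is constant, the cycle is zero because principal divisors have degree zero. Otherwise $\nu$ is finite onto a curve $C$, and multiplication by $f$ is an automorphism of the object $\nu_*\mathcal O$ of $\mathcal M$.

Let $\xi\in K_1(\mathcal M)$ be the class of this automorphism. Then $f_C=N_{F/k(C)}f$, and $\mathrm{div}_Uf_C$ is the cycle in (R1). The automorphism restricts to a unipotent one on each $D_i$, so all $\mathrm{res}_{i,y}\,\xi$ are trivial. ∎

*Proof of (R2).* We use localization and dévissage [Qu, §5]. We also use that the product with a fixed $K$-theory class commutes, up to sign, with the boundary maps of localization sequences [TT, §§1.8, 3.15, 5.1].

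Let $\xi$ lie in the common kernel, and put $R=\mathcal O_{X,y}$ and $\pi=\pi_i$. Let $\mathcal N$ be the abelian category of finitely generated $R$-modules $M$ such that $M/\pi M$ has finite length. Let $\mathcal N_0$ be the subcategory of modules of finite length. The localization sequence has boundary maps
$$\partial\colon K_j(\mathcal N/\mathcal N_0)=\bigoplus_C K_j(k(C))\longrightarrow K_{j-1}(\mathcal N_0)=K_{j-1}(k(y)).$$
Here $C$ runs over the one-dimensional integral closed subschemes through $y$ that are not contained in $D_i$. Normalizing $C$ shows that, up to sign, $\partial$ is $\sum_v[k(v):k(y)]\,v$ for $j=1$ and $\prod_vN_{k(v)/k(y)}\partial_v$ for $j=2$.

Taking the stalk at $y$ is an exact functor $\mathcal M\to\mathcal N$. So $(f_C)_{C\ni y}$ comes from $K_1(\mathcal N)$ and has zero boundary. This is the first equation.

Tensor product with bounded complexes of finite free $R$-modules pairs $K(\mathcal M)$ with the first of the following sequences, with values in the second:
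$$K(R\text{ on }\pi)\to K(R)\to K(R[1/\pi]),\qquad K(\mathcal N_0)\to K(\mathcal N)\to K(\mathcal N/\mathcal N_0).$$
The boundary of $\{\pi\}\in K_1(R[1/\pi])$ is, up to sign, the class of the complex $R\xrightarrow{\pi}R$. For $M\in\mathcal M$, the element $\pi$ acts injectively on $M_y$. So the tensor product of this complex with $M_y$ is naturally quasi-isomorphic to $M_y/\pi M_y$. Therefore
$$\partial\big((\{\pi,f_C\})_C\big)=\partial(\{\pi\}\cdot\xi)=(\mathrm{res}_{i,y}\,\xi)^{\pm1}=1.$$
This is the second equation. ∎

**Remark.** Sections 2–6 apply to every quotient of $Z_0(U)$ that satisfies (R1) and (R2). Under $(\mu)$, dividing only by the cycles in (R1), or by all the cycles described in (R2), therefore gives the same group $A$. This recovers the explicit presentation of $\mathrm{CH}_0(X,D)$ in [S1, §2].
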